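\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathbb C}
\newcommand{\RE}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}

\title[From short-range to contact interactions: a short proof]{From short-range to contact interactions for three particles in dimension one: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider three quantum particles on the line with pair potentials $\ve^{-1}v_\sigma(\ve^{-1}x_\sigma)$. Basti, Cacciapuoti, Finco and Teta proved that, if the $v_\sigma$ have a finite moment of order $s>0$, the Hamiltonian converges in norm resolvent sense to the one with delta interactions, with rate $\ve^\delta$ for every $\delta<\min\{1,s\}$. We give a short proof of this theorem, rate included. It consists in testing the resolvent equation against a function multiplied by a piecewise linear ramp, and it needs neither Faddeev's equations nor any Green's function. The same argument reaches the endpoint $\delta=\min\{1,s\}$ and gives convergence for all integrable potentials.
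\end{abstract}

\maketitle

\section{Introduction}

At low energy, particles do not resolve the shape of a force of very short range, and it is customary to replace such a force by a contact interaction. To justify the replacement one shows that Hamiltonians with shrinking potentials converge to the contact Hamiltonian, preferably with a bound on the error. For two particles this is classical, see \cite{AGHH}. For three particles in dimension one it was done by Basti, Cacciapuoti, Finco and Teta \cite{BCFT}. The purpose of this paper is to give an elementary proof of their result.

Let the particles have positions $x_1,x_2,x_3$ and masses $m_1,m_2,m_3$. The indices $\sigma,\gamma$ run over the pairs $23,31,12$, and $\ell$ labels the particle left out of the pair. Once the center of mass is removed, the state space is $L^2(\RE^2)$. Each pair comes with Jacobi coordinates $(x_\sigma,y_\ell)$ and reduced masses $m_\sigma,\mu_\ell$, given by
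\begin{gather*}
x_{23}=x_2-x_3,\qquad y_1=\frac{m_2x_2+m_3x_3}{m_2+m_3}-x_1,\\
m_{23}=\frac{m_2m_3}{m_2+m_3},\qquad \mu_1=\frac{m_1(m_2+m_3)}{m_1+m_2+m_3}
\end{gather*}
and by cyclic permutations. Lebesgue measure $dx_\gamma\,dy_\ell$ and the kinetic energy
\[
\mathbf K=-\frac1{2m_\gamma}\partial_{x_\gamma}^2-\frac1{2\mu_\ell}\partial_{y_\ell}^2
\]
do not depend on the choice of $\gamma$. For real potentials $v_\sigma$ and $\ve>0$ we compare
\[
\HH^\ve=\mathbf K+\sum_\sigma \ve^{-1}v_\sigma(\ve^{-1}x_\sigma)
\qquad\text{and}\qquad
\HH=\mathbf K+\sum_\sigma\alpha_\sigma\,\delta(x_\sigma).
\]
As in \cite{BCFT}, both operators are defined by their quadratic forms, see Sections \ref{s:approx} and \ref{s:limit}.

We prove the following statement.

\begin{theorem}\label{t:main}
Let $v_\sigma\in L^1(\RE)$ be real and let $\alpha_\sigma=\int_\RE v_\sigma\,dx$, for $\sigma=23,31,12$. For every $z\in\CO\setminus\RE$ there is a constant $C$ such that, for all $\ve>0$,
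\begin{equation}\label{main}
\big\|(\HH^\ve-z)^{-1}-(\HH-z)^{-1}\big\|\le C\sum_\sigma\int_\RE|v_\sigma(t)|\min\{1,\ve|t|\}\,dt .
\end{equation}
In particular, $\HH^\ve\to\HH$ in norm resolvent sense as $\ve\to0$. If moreover $v_\sigma\in L^1(\RE,(1+|x|)^sdx)$ for some $s>0$ and all $\sigma$, then the left hand side of \eqref{main} is $O(\ve^{\min\{1,s\}})$.
\end{theorem}

\begin{remark}
This contains Theorem 1 of \cite{BCFT} together with the rate stated in the remark that follows it. There a moment of order $s>0$ is assumed throughout, and the rate is $\ve^\delta$ with $\delta<\min\{1,s\}$.
\end{remark}

Two approaches to limits of this kind are available. The first writes both resolvents in terms of integral operators and compares the kernels. In \cite{BCFT} this is done with Faddeev's equations. Griesemer, Hofacker and Linden \cite{GHL} use a Krein formula to treat $N$ bosons with an even potential in $L^1\cap L^2$, and obtain the rate $\ve^\delta$, $0<\delta<1$, from a moment of order $2\delta$. See also \cite{Mos} for $N$ distinguishable particles, and \cite{BEHL17} for the rate $\ve(1+|\ln\ve|)$ when the interaction lives on one smooth hypersurface.

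The second approach estimates the difference of the quadratic forms on $H^1$ and applies a general convergence theorem \cite[Sec.~VI.3]{Kato}. It is used in \cite[App.~B]{BEHL20} for curves and by Holzmann \cite{Hol} for networks of hypersurfaces, and it is the closest to ours. It is a quick route to convergence as such, and we claim no novelty on that point. However, it cannot give a rate better than $\ve^{1/2}$ (see Remark \ref{r:half}), so it does not recover the full result of \cite{BCFT}.

Our observation is that the difference of the forms has to be estimated only on solutions of the two resolvent equations. For such functions a single choice of test function gives the full rate (Lemma \ref{l:strip}). The choice is modeled on the classical weak definition of a normal derivative by Green's identity, see, e.g., \cite[Ch.~4]{McL}. We also note that the truncated moment in \eqref{main} appears in \cite{CNS}, where it controls the scattering coefficients and the eigenvalue of one particle on the line.

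In Section \ref{s:approx} we define $\HH^\ve$. In Section \ref{s:limit} we obtain $\HH$ by setting $\ve=0$ in the same formula, and we record the usual energy estimate. These two sections are standard. Section \ref{s:proof} contains Lemma \ref{l:strip} and the proof of Theorem \ref{t:main}. Apart from basic properties of $H^1$ and of self-adjoint operators, the only result we quote is the KLMN theorem.

We write $\|\cdot\|$ for the norm of $L^2(\RE^2)$ and for the operator norm, and $(\cdot,\cdot)$ for the scalar product, antilinear in the first entry. Constants $C$ depend only on $z$, on the masses and on the norms $\|v_\sigma\|_{L^1}$.

\section{The approximating problem}\label{s:approx}

The form of $\mathbf K$ has domain $H^1=H^1(\RE^2)$ and, for any pair $\gamma$, it reads
\[
\KK(\varphi,\psi)=\int_{\RE^2}\Big(\frac1{2m_\gamma}\overline{\partial_{x_\gamma}\varphi}\,\partial_{x_\gamma}\psi+\frac1{2\mu_\ell}\overline{\partial_{y_\ell}\varphi}\,\partial_{y_\ell}\psi\Big).
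\]
We use the norm $\|\psi\|_{H^1}^2=\KK(\psi,\psi)+\|\psi\|^2$.

Let $\psi|_{\sigma,t}\in L^2(\RE,dy_\ell)$ be the trace of $\psi\in H^1$ on the line $\{x_\sigma=t\}$, and set
\[
n_\sigma(\varphi,\psi;t):=\big(\varphi|_{\sigma,t},\psi|_{\sigma,t}\big)_{L^2(\RE)} .
\]
For $\varphi,\psi\in C_0^\infty(\RE^2)$ the fundamental theorem of calculus gives
\begin{equation}\label{ftc}
n_\sigma(\varphi,\psi;t)=\int_{\{x_\sigma<t\}}\big(\overline{\partial_{x_\sigma}\varphi}\,\psi+\overline\varphi\,\partial_{x_\sigma}\psi\big),
\end{equation}
and therefore, uniformly in $t$,
\begin{equation}\label{trace}
\big\|\psi|_{\sigma,t}\big\|_{L^2(\RE)}^2\le2\|\psi\|\,\|\partial_{x_\sigma}\psi\|\le C\|\psi\|\,\KK(\psi,\psi)^{1/2}\le C\|\psi\|_{H^1}^2 .
\end{equation}
By density, \eqref{ftc} and \eqref{trace} hold for all $\varphi,\psi\in H^1$.

After the substitution $x_\sigma=\ve t$, the form of $\HH^\ve$ becomes
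\begin{equation}\label{form}
\BB^\ve:=\KK+\WW^\ve,\qquad
\WW^\ve(\varphi,\psi):=\sum_\sigma\int_\RE v_\sigma(t)\,n_\sigma(\varphi,\psi;\ve t)\,dt .
\end{equation}
By \eqref{trace} and Young's inequality, the symmetric form $\WW^\ve$ satisfies
\begin{equation}\label{small}
|\WW^\ve(\psi,\psi)|\le\tfrac12\KK(\psi,\psi)+C\|\psi\|^2\qquad\forall\,\psi\in H^1 .
\end{equation}
The KLMN theorem \cite[Thm.~X.17]{RS2} states that adding to a closed nonnegative form a symmetric form with relative bound less than one yields the form of a unique lower bounded self-adjoint operator, with unchanged form domain. Applied to $\BB^\ve$, it defines $\HH^\ve$. In particular $D(\HH^\ve)\subset H^1$ and
\begin{equation}\label{weak}
(\varphi,\HH^\ve\psi)=\BB^\ve(\varphi,\psi)\qquad\forall\,\varphi\in H^1,\ \psi\in D(\HH^\ve).
\end{equation}

\section{The limiting problem}\label{s:limit}

Formula \eqref{form} makes sense for $\ve=0$, where it gives
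\[
\BB^0(\varphi,\psi)=\KK(\varphi,\psi)+\sum_\sigma\alpha_\sigma\big(\varphi|_{\sigma,0},\psi|_{\sigma,0}\big)_{L^2(\RE)} .
\]
This is the form by which $\HH$ is defined in \cite[Sec.~3]{BCFT}. We therefore write $\HH^0:=\HH$. The argument for \eqref{small} and \eqref{weak} applies to all $\ve\ge0$, so the two problems can be treated together.

\begin{proposition}\label{p:energy}
Let $\ve\ge0$, $z\in\CO\setminus\RE$, $f\in L^2(\RE^2)$ and $\psi=(\HH^\ve-z)^{-1}f$. Then
\begin{equation}\label{energy}
\|\HH^\ve\psi\|+\|\psi\|_{H^1}\le C\|f\| .
\end{equation}
\end{proposition}

\begin{proof}
We have $\|\psi\|\le\|f\|/|\operatorname{Im}z|$ and $\HH^\ve\psi=f+z\psi$. By \eqref{small} and \eqref{weak},
$\frac12\KK(\psi,\psi)\le(\psi,\HH^\ve\psi)+C\|\psi\|^2\le C\|f\|^2$.
\end{proof}

\section{Proof of Main Theorem}\label{s:proof}

We begin with an estimate on strips. The Cauchy--Schwarz inequality and \eqref{trace} would give it with $|I|^{1/2}$ in place of $|I|$. The improvement comes from the equation satisfied by $\psi$.

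\begin{lemma}\label{l:strip}
Let $\ve\ge0$, $z\in\CO\setminus\RE$, $f\in L^2(\RE^2)$ and $\psi=(\HH^\ve-z)^{-1}f$. For every $\varphi\in H^1$, every pair $\gamma$ and every bounded interval $I$,
\[
\bigg|\int_{\{x_\gamma\in I\}}\overline\varphi\,\partial_{x_\gamma}\psi\bigg|\le C\,|I|\,\|\varphi\|_{H^1}\|f\| .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the ramp function $\chi(x_\gamma,y_\ell)=\int_{-\infty}^{x_\gamma}\mathbf 1_I(t)\,dt$. It is Lipschitz, with
\[
0\le\chi\le|I|,\qquad \partial_{x_\gamma}\chi=\mathbf 1_I(x_\gamma),\qquad \partial_{y_\ell}\chi=0 .
\]
Hence $\chi\varphi\in H^1$. Using it as test function in \eqref{weak}, we get by the product rule
\begin{multline*}
\frac1{2m_\gamma}\int_{\{x_\gamma\in I\}}\overline\varphi\,\partial_{x_\gamma}\psi
=(\chi\varphi,\HH^\ve\psi)-\WW^\ve(\chi\varphi,\psi)\\
-\int_{\RE^2}\chi\,\Big(\frac1{2m_\gamma}\overline{\partial_{x_\gamma}\varphi}\,\partial_{x_\gamma}\psi+\frac1{2\mu_\ell}\overline{\partial_{y_\ell}\varphi}\,\partial_{y_\ell}\psi\Big).
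\end{multline*}
No derivative of $\chi$ occurs on the right hand side. The first term is at most $|I|\,\|\varphi\|\,\|\HH^\ve\psi\|$ in modulus, and the third at most $|I|\,\|\varphi\|_{H^1}\|\psi\|_{H^1}$. As for the second, on any line the trace of $\chi\varphi$ is $\chi$ times the trace of $\varphi$. Thus \eqref{trace} gives, for all $\sigma$ and $t$,
\[
|n_\sigma(\chi\varphi,\psi;t)|\le C|I|\,\|\varphi\|_{H^1}\|\psi\|_{H^1},
\]
and the same bound holds for $\WW^\ve(\chi\varphi,\psi)$ because $v_\sigma\in L^1(\RE)$. We conclude by \eqref{energy}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:main}}]
Take $f,g\in L^2(\RE^2)$ of norm one and set
\[
\psi=(\HH-z)^{-1}f,\qquad \varphi=(\HH^\ve-\bar z)^{-1}g,\qquad n_\sigma(t)=n_\sigma(\varphi,\psi;t).
\]
By \eqref{weak} and the symmetry of $\BB^\ve$,
\[
(g,\psi)=\BB^\ve(\varphi,\psi)-z(\varphi,\psi),\qquad(\varphi,f)=\BB^0(\varphi,\psi)-z(\varphi,\psi).
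\]
Since $(\varphi,f)=(g,(\HH^\ve-z)^{-1}f)$, subtraction gives
\begin{equation}\label{diff}
\big(g,\big[(\HH-z)^{-1}-(\HH^\ve-z)^{-1}\big]f\big)=\sum_\sigma\int_\RE v_\sigma(t)\,\big[n_\sigma(\ve t)-n_\sigma(0)\big]\,dt .
\end{equation}

By \eqref{energy}, $\varphi$ and $\psi$ have $H^1$ norm at most $C$, so $|n_\sigma(t)|\le C$ by \eqref{trace}. Moreover, if $I$ is the interval with endpoints $0$ and $t$, then \eqref{ftc} gives
\[
|n_\sigma(t)-n_\sigma(0)|\le\bigg|\int_{\{x_\sigma\in I\}}\overline\psi\,\partial_{x_\sigma}\varphi\bigg|+\bigg|\int_{\{x_\sigma\in I\}}\overline\varphi\,\partial_{x_\sigma}\psi\bigg|\le C|t| .
\]
Here Lemma \ref{l:strip} is applied to $\varphi=(\HH^\ve-\bar z)^{-1}g$ in the first integral and to $\psi=(\HH^0-z)^{-1}f$ in the second. Hence
\[
|n_\sigma(\ve t)-n_\sigma(0)|\le C\min\{1,\ve|t|\}.
\]
Inserting this in \eqref{diff} and taking the supremum over $f$ and $g$ proves \eqref{main}.

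The right hand side of \eqref{main} tends to zero as $\ve\to0$ by dominated convergence. The last claim follows from $\min\{1,\ve|t|\}\le\ve^\delta|t|^\delta$ with $\delta=\min\{1,s\}$.
\end{proof}

We close with two remarks, which are not needed for the proof.

\begin{remark}\label{r:half}
On all of $H^1$ the difference $\BB^\ve-\BB^0$ is in general not $o(\ve^{1/2})$, even for $v_\sigma\in C_0^\infty(\RE)$. Let $v_{23}\ne0$ be the only nonzero potential. Choose $h\in C_0^\infty(\RE\setminus\{0\})$ with $\int v_{23}h\neq0$, and $k\in C_0^\infty(\RE)$ with $\int k=1$. The functions $\psi_\ve=\ve^{1/2}h(x_{23}/\ve)k(y_1)$, $0<\ve\le1$, are bounded in $H^1$. If $\varphi\in C_0^\infty(\RE^2)$ equals one on all their supports, then $(\BB^\ve-\BB^0)(\varphi,\psi_\ve)=\ve^{1/2}\int v_{23}h$.
\end{remark}

\begin{remark}
The number of particles played no role. For $N$ particles, let $\sigma$ run over all pairs and let $y_\ell$ stand for the $N-2$ Jacobi coordinates other than $x_\sigma$. Lines become hyperplanes, the term with $\partial_{y_\ell}$ in $\KK$ becomes a sum of such terms, and the proof is otherwise unchanged. So Theorem \ref{t:main} holds for every $N$, with $C$ depending also on $N$.
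\end{remark}

\end{document}
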